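\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Log-concavity and Log-monotonicity of\\ Partition Functions with Arbitrary Parts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Let $p_A(n)$ be the number of partitions of $n$ with parts in a set $A$, and let $A(x)$ be the counting function of $A$. We prove that $p_A(n)$ is log-concave for all large $n$ whenever $\liminf A(x)/\log^3x>4/(81\pi^2)$ and every prime fails to divide at least four elements of $A$. No regularity of $A$ is assumed, and neither constant can be lowered. For the real-rootedness of the Jensen polynomials of degree $d$, we show that the sharp constant is $2d/(81\pi^2)$. If $A(x)/\log^3x\to\infty$ and every prime fails to divide infinitely many elements, then $1/p_A(n)$ is eventually log-monotonic of order two and $\sqrt[n]{p_A(n)}$ is eventually log-convex. Order three can fail for a set of positive lower density, while all orders hold when $A(x)$ is regularly varying with positive index.

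\section{Introduction}

In this paper, we find the least density of parts that forces a partition function to be log-concave. Let $A$ be an infinite set of positive integers with greatest common divisor one. Write $A(x)$ for the number of elements of $A$ up to $x$, and $p_A(n)$ for the number of partitions of $n$ with parts in $A$, so that
\begin{equation}
F(z)=\sum_{n\ge0}p_A(n)z^n=\prod_{a\in A}\frac1{1-z^a}.
\end{equation}

Let $\Delta a_n=a_{n+1}-a_n$. A positive sequence $\{a_n\}$ is {\it log-concave} if $\Delta^2\log a_n\le0$. In the terminology of Chen, Guo and Wang \cite{cgw}, it is {\it log-monotonic of order $k$} if $(-1)^j\Delta^j\log a_n\ge0$ for $2\le j\le k+1$. It is {\it almost infinitely log-monotonic} if each of the inequalities $(-1)^j\Delta^j\log a_n\ge0$, $j\ge2$, holds eventually, that is, for all large $n$. The {\it Jensen polynomials} of $p_A$ are
\begin{equation}
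J^{d,n}(Y)=\sum_{j=0}^d\binom dj p_A(n+j)Y^j .
\end{equation}
The reality of their zeros amounts to log-concavity for $d=2$ and to the higher order Tur\'an inequality for $d=3$.

Log-monotonicity was introduced in \cite{cgw} in connection with conjectures of Sun \cite{sun} on sequences of $n$-th roots. For the unrestricted partition function $p(n)$, eventual log-concavity is due to Nicolas \cite{nic} and to DeSalvo and Pak \cite{dp}. Chen, Wang and Xie \cite{cwx} showed that $1/p(n)$ is almost infinitely log-monotonic, and Chen and Zheng \cite{cz} proved Sun's conjecture on the log-convexity of $\sqrt[n]{p(n)}$. The eventual real-rootedness of the Jensen polynomials was obtained by Chen, Jia and Wang \cite{cjw} for $d=3$ and by Griffin, Ono, Rolen and Zagier \cite{gorz} for all $d$. There are analogues for plane partitions \cite{opr}, for products whose associated Dirichlet series are well behaved \cite{bfh}, and for sequences with a prescribed asymptotic expansion \cite{bbr,hz}. Finite sets of parts were studied by Gajdzica \cite{gaj}. All of these results rest on an explicit asymptotic formula, and hence on a regular distribution of the parts.

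For ordinary differences, no regularity is needed. Define
\begin{equation}
\nu=\nu(A)=\min_{p\ \mathrm{prime}}\#\{a\in A: p\nmid a\}\in\{1,2,\ldots,\infty\}.
\end{equation}
A classical theorem of Bateman and Erd\H{o}s \cite{be} states that $\Delta^kp_A(n)$ is eventually positive if and only if $\nu>k$. To our knowledge, no theorem of comparable generality has been available for the differences of $\log p_A(n)$. We show that there is one, and that it has an exact density threshold. Put
\begin{equation}
\delta(A)=\liminf_{x\to\infty}\frac{A(x)}{\log^3x}.
\end{equation}
We prove that if
\[
\delta(A)>\frac4{81\pi^2},
\]
then $p_A(n)$ is eventually log-concave when $\nu\ge4$, and is not when $\nu\le2$ (Corollary \ref{logc}). For $\nu=3$ both outcomes occur, and we give a criterion. If in addition $A$ has density zero, the conclusion is that {\it $p_A(n)$ is eventually log-concave if and only if it is eventually strictly convex}. More generally, if $\delta(A)>2d/(81\pi^2)$ and $\nu>3d/2$, then $J^{d,n}$ eventually has only real zeros (Theorem \ref{jensen}). For every $d\ge2$ the constant $2d/(81\pi^2)$ is best possible, even among sets with $\nu=\infty$ (Theorem \ref{sharp}).

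We then determine how much log-monotonicity is universal. If $\delta(A)=\nu=\infty$, then $1/p_A(n)$ is eventually log-monotonic of order two, and the asymptotic form of Sun's conjecture on $\sqrt[n]{p(n)}$ holds for $p_A(n)$ (Theorem \ref{two}). Order three can fail, even for a set of positive lower density (Theorem \ref{three}). If $\nu=\infty$ and $A(x)$ is regularly varying with positive index, then $1/p_A(n)$ is almost infinitely log-monotonic (Theorem \ref{all}). The positive results that do not involve a sharp constant also cover repeated parts, as in plane partitions, and sparse sets without sudden bursts, such as the Fibonacci numbers, apart from the last statement, which needs positive index.

Our setting is the saddle point method of Roth and Szekeres \cite{rs} and Richmond \cite{ric}, written in the probabilistic language of Fristedt \cite{fri}. Theorem \ref{all} is close in spirit to their expansions. Deducing log-concavity from a differentiated local limit theorem goes back at least to Odlyzko and Richmond \cite{or}, and the passage to Hermite polynomials is the idea of \cite{gorz}. The main new step is Lemma \ref{key}. A cluster of parts near an integer $N$ imposes a ripple of period $N$ on $p_A(n)$, and the smaller parts must damp it. The lemma bounds the worst ripple over all sets of parts, and this produces the constant $2d/(81\pi^2)$.

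\section{A Local Limit Theorem for Arbitrary Parts}

This section contains the analytic estimate on which everything else depends. We allow $A$ to be an infinite multiset with greatest common divisor one and with $A(x)=O(x^D)$ for some $D$. Sums, products and counts over $A$, including the count in $\nu$, respect multiplicities. We call $A$ a {\it set} if it has no repeated elements. Throughout, $t\to0^+$ and $x=1/t$. Implied constants may depend on $A$ and on fixed parameters such as $d,j,m,K$.

Let $X$ be the random variable with $\mathbb P(X=n)=p_A(n)e^{-nt}/F(e^{-t})$. Its characteristic function $\varphi(\theta)=F(e^{-t+i\theta})/F(e^{-t})$ satisfies
\begin{equation}\label{logphi}
\log\varphi(\theta)=\sum_{a\in A}\sum_{l\ge1}\frac{e^{-alt}}l\,(e^{ial\theta}-1).
\end{equation}
Hence its cumulants are
\begin{equation}\label{cum}
\kappa_j=x^j\sum_{a\in A}h_j(at),\qquad
h_j(u)=u^j\sum_{l\ge1}l^{j-1}e^{-lu}\asymp(1+u)^je^{-u}.
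\end{equation}
Write $\mu=\kappa_1$, $\sigma^2=\kappa_2$ and $\lambda_j=\kappa_j/\sigma^j$. The mean $\mu$ decreases continuously in $t$ from $\infty$ to $0$. We denote by $t_n$ the solution of $\mu=n$. Set
\[
Q_n=\sqrt{2\pi}\,\sigma\,\mathbb P(X=n)=\frac\sigma{\sqrt{2\pi}}\int_{-\pi}^\pi\varphi(\theta)e^{-in\theta}\,d\theta .
\]
Differences of $Q_n$ are always taken with $t$ fixed. Let $\Phi(v)=\varphi(v/\sigma)e^{-i\mu v/\sigma}$ for $|v|\le\sigma x^{-2/3}$ and $\Phi(v)=0$ otherwise, and define the real functions
\[
P(y)=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty\Phi(v)e^{-ivy}\,dv,\qquad g(y)=e^{-y^2/2}.
\]

For a nonzero $\alpha\in\mathbb R/2\pi\mathbb Z$, let $S_\alpha$ consist of the $a\in A$ with $e^{ia\alpha}\ne1$, and let $\nu_\alpha=\#S_\alpha$. Then $\nu=\min_\alpha\nu_\alpha$. When $\nu_\alpha$ and $\nu$ are finite, put
\begin{equation}
c_\alpha=\prod_{a\in S_\alpha}\frac a{1-e^{ia\alpha}},\qquad
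\Pi(n)=\sum_{\alpha:\ \nu_\alpha=\nu}c_\alpha e^{-in\alpha}.
\end{equation}
The sum is finite, because among any $\nu+1$ elements of $A$ one satisfies $e^{ia\alpha}=1$. Thus $\Pi$ is a real periodic sequence that has mean zero and is not identically zero. The same is true of each $\Delta^j\Pi$.

We use two alternative growth conditions:
\begin{itemize}
\item[(G$_d$)] $A$ is a set and $\delta(A)>2d/(81\pi^2)$;
\item[(G)] $\log A(x^2)=o\big(A(x)^{1/3}\big)$ as $x\to\infty$.
\end{itemize}
Condition (G) holds whenever $\delta(A)=\infty$. It also holds, for instance, if $A(x)\asymp\log x$.

\begin{theo}\label{llt}
Let $d\ge2$, and assume {\rm(G)} or {\rm(G$_d$)}. Then $\sigma t\to\infty$, $\lambda_3\to0$, and the following statements hold.
\begin{itemize}
\item[(i)] For every $m\ge0$,
\[
\int_{-\infty}^\infty(1+|v|)^d(1+|v|x/\sigma)^m\,|\Phi(v)-g(v)|\,dv\to0 .
\]
In particular, $P^{(j)}\to g^{(j)}$ uniformly for $0\le j\le d$.
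\item[(ii)] For integers $n$ with $n-\mu=O(1)$,
\[
Q_n=P\Big(\frac{n-\mu}\sigma\Big)+E_n,
\]
where $E_n=t^\nu(\Pi(n)+o(1))$ if $\nu<\infty$, and $E_n=O(t^K)$ for every $K$ if $\nu=\infty$.
\end{itemize}
\end{theo}

The proof is divided into four lemmas. Only the third uses a growth condition. Put
\[
L=2\log\big(2+A(x^{4/3})\big),\qquad w=\sum_{a>x}e^{-at}.
\]
Note that $L\to\infty$ and $L\ll\log x$.

\begin{lemm}\label{moments}
For every $j\ge1$,
\[
x\kappa_j\ll\kappa_{j+1}\ll Lx\kappa_j,\qquad
A(x)\ll(\sigma t)^2\ll\min\{e^{L/2},\ A(x)+L^2w\}.
\]
If $A$ is a set, then $\sigma^2\ll x^3$. If it is a set of density zero, then $\sigma^2=o(x^3)$.
\end{lemm}

\begin{proof}
By polynomial growth, the parts $a>x^{4/3}$ contribute $o(1)$ to $\sum h_j(at)$. There are at most $e^{L/2}$ other parts, and each of them with $a>Lx$ contributes $O(e^{-L/2})$. So all parts $a>Lx$ together contribute $O(1)$, whereas the parts $a\le x$ contribute $\asymp A(x)$. The displayed bounds now follow from \eqref{cum}. The last two statements follow from $(\sigma t)^2\ll\sum_{m\ge1}A(mx)m^2e^{-m}$.
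\end{proof}

Write $|\varphi(\theta)|=e^{-W(\theta)}$. Then $W=\sum_{a\in A}W_a$, where
\begin{equation}\label{Wa}
W_a(\theta)=\frac12\log\Big(1+\frac{\sin^2(a\theta/2)}{\sinh^2(at/2)}\Big)
=\sum_{l\ge1}\frac{e^{-alt}}l\,(1-\cos al\theta).
\end{equation}

\begin{lemm}\label{lower}
There is a constant $c_0>0$ such that the following bounds hold.
\begin{itemize}
\item[(a)] $W(\theta)\ge\sigma^2\theta^2/4$ for $|\theta|\le c_0/(Lx)$.
\item[(b)] $W(\theta)\ge\frac12A(\min\{x,1/|\theta|\})\log(1+\theta^2x^2/10)$ for all $\theta\ne0$.
\item[(c)] Uniformly for $|\theta|\le t$,
\[
W(\theta)\ge\frac12A\Big(\frac x{\log x}\Big)\log\big(1+(1-o(1))\theta^2x^2\big)+\sum_{a>x}e^{-at}(1-\cos a\theta).
\]
\end{itemize}
\end{lemm}

\begin{proof}
The series in \eqref{Wa} gives $W\ge\sigma^2\theta^2/2-\kappa_4\theta^4/24$, and $\kappa_4\ll(Lx)^2\sigma^2$. This proves (a). For $a\le\min\{x,1/|\theta|\}$ we have $|\sin(a\theta/2)|\ge a|\theta|/\pi$ and $\sinh(at/2)\le at$, which proves (b). For (c), the fraction in \eqref{Wa} equals $(1+o(1))\theta^2x^2$ when $a\le x/\log x$. For $a>x$ we keep only the term $l=1$ of the series.
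\end{proof}

The next lemma is the source of the sharp constant.

\begin{lemm}\label{key}
Under {\rm(G$_d$)},
\[
\int_{c_0/(Lx)}^{t}\sigma(\sigma\theta)^de^{-W(\theta)}\,d\theta\to0 .
\]
\end{lemm}

\begin{proof}
Put $\ell=\log x$, and fix $c$ with $2d/(81\pi^2)<c<\delta(A)$. Since $\sigma t\ll x^{1/2}$, the points with $W(\theta)\ge(d+1)\ell$ contribute $O(x^{-(d+1)/2})$. Let $\mathcal E$ be the set of the remaining points, and suppose that it is not empty.

For $\theta\in\mathcal E$, Lemma \ref{lower}(b) gives $A(x)\theta^2x^2\ll\ell$. Also $A(x)\gg\ell^3$ and $\theta x\gg1/\ell$. Therefore $A(x)\asymp\ell^3$ and
\[
\theta=\frac{2\pi}T,\qquad T=\xi x\ell,\qquad \xi\asymp1 .
\]
By Lemma \ref{moments},
\begin{equation}\label{sw}
\sigma t\ll\ell^{3/2}(1+w)^{1/2}.
\end{equation}

We next bound $w$ in terms of $\xi$. Let $\xi'=\max\{1-\xi,0\}$ and $\eta=x^{-\xi'/3}$. A part at distance at least $\eta x$ from $T\mathbb Z$ has $1-\cos a\theta\gg\eta^2/\ell^2$. Since $W(\theta)\ll\ell$, such parts contribute $O(\ell^3\eta^{-2})$ to $w$. Every other part $a>x$ lies within $\eta x$ of $jT$ for some $j\ge1$. As $A$ is a set, there are at most $3\eta x$ of these for each $j$, and each has $e^{-at}\le e\,x^{-j\xi}$. They contribute $O(\eta x^{1-\xi})$. Hence
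\begin{equation}\label{wb}
1+w\ll\ell^3x^{2\xi'/3}.
\end{equation}

The first term in Lemma \ref{lower}(c) is at least $(1-o(1))\,2\pi^2c\,\ell/\xi^2$. Since $\xi^2\xi'\le4/27$ and $\xi$ is bounded, there is a constant $\epsilon>0$ with
\[
\frac{2\pi^2c}{\xi^2}-\frac{d\xi'}3\ge\frac1{\xi^2}\Big(2\pi^2c-\frac{4d}{81}\Big)\ge2\epsilon .
\]
Together with \eqref{sw} and \eqref{wb}, this shows that for small $t$ and all $\theta\in\mathcal E$,
\begin{equation}\label{pt}
(\sigma\theta)^de^{-W(\theta)}\le x^{-\epsilon}\exp\Big(-\sum_{a>x}e^{-at}(1-\cos a\theta)\Big).
\end{equation}

To integrate \eqref{pt} we use convexity, as in Esseen's proof of the concentration inequality \cite{ess}. The last exponential is at most
\[
\sum_{a>x}\frac{e^{-at}}w\,e^{-w(1-\cos a\theta)} .
\]
For $at>1$, periodicity gives $\int_0^te^{-w(1-\cos a\theta)}d\theta\ll t(1+w)^{-1/2}$. So $\mathcal E$ contributes
\[
O\big(x^{-\epsilon}\sigma t(1+w)^{-1/2}\big)=O(x^{-\epsilon}\ell^{3/2}),
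\]
by \eqref{sw}.
\end{proof}

\begin{lemm}\label{outer}
For every $K$ there is a finite set $\Omega$ of nonzero points $\alpha$ with $\nu_\alpha<\infty$ such that $\varphi(\theta)=O(t^K)$ at distance more than $x^{-2/3}$ from $\Omega\cup\{0\}$. If $\nu<\infty$, then $\Omega$ contains every $\alpha$ with $\nu_\alpha=\nu$. For $\alpha\in\Omega$ and $|\theta|\le x^{-2/3}$,
\begin{equation}\label{arc}
\varphi(\alpha+\theta)=c_\alpha(t-i\theta)^{\nu_\alpha}\varphi(\theta)\big(1+O(x^{-2/3})\big).
\end{equation}
\end{lemm}

\begin{proof}
Fix at least $3K$ elements of $A$, and more than $\nu$ of them if $\nu<\infty$. Let $\Omega'$ be the finite set of $\alpha$ such that $e^{ia\alpha}=1$ for one of these elements. At distance more than $x^{-2/3}$ from $\Omega'$, each of them has $e^{-W_a}\ll x^{-1/3}$ by \eqref{Wa}, and so $\varphi=O(t^K)$. Within distance $x^{-2/3}$ of a nonzero $\alpha\in\Omega'$ with $\nu_\alpha=\infty$, any $K$ fixed elements of $S_\alpha$ give the same bound. Let $\Omega$ consist of the other nonzero points of $\Omega'$. Finally, with $z=e^{-t+i\theta}$,
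\[
\frac{\varphi(\alpha+\theta)}{\varphi(\theta)}=\prod_{a\in S_\alpha}\frac{1-z^a}{1-e^{ia\alpha}z^a},
\]
which gives \eqref{arc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{llt}]
Either hypothesis implies $L^3\ll A(x^{2/3})$, and (G) implies $L^3=o(A(x^{2/3}))$. By Lemma \ref{moments}, $\sigma t\to\infty$ and
\begin{equation}\label{lyap}
\lambda_3\ll Lx/\sigma\ll LA(x)^{-1/2}\to0 .
\end{equation}
From \eqref{logphi} we have $|\log\Phi(v)+v^2/2|\le\lambda_3|v|^3/6$ on the support of $\Phi$. Thus $\Phi\to g$ pointwise. By Lemma \ref{lower}(a) and dominated convergence, the range $|v|\le c_0\sigma/(Lx)$ contributes $o(1)$ to the integral in (i). Outside this range the contribution of $g$ is $o(1)$ by \eqref{lyap}. It remains to estimate the contribution of $\Phi$ there. Put $\theta=v/\sigma$.

The range $c_0/(Lx)\le|\theta|\le t$ contributes $o(1)$ under (G$_d$), by Lemma \ref{key}. Under (G), Lemmas \ref{moments} and \ref{lower}(b) bound its contribution by
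\[
O\Big(\exp\big((d+1)L/4-c_1A(x)/L^2\big)\Big)=o(1)
\]
for some $c_1>0$. Under either hypothesis, the range $t\le|\theta|\le x^{-2/3}$ contributes
\[
\ll(\sigma t)^{d+1}\int_1^\infty y^{d+m}\Big(1+\frac{y^2}{10}\Big)^{-A(x^{2/3})/2}dy
\ll\exp\big((d+1)L/4-c_2A(x^{2/3})\big)
\]
for some $c_2>0$, and this tends to zero. This proves (i).

For (ii), split the integral defining $Q_n$ according to Lemma \ref{outer}. The arc around $0$ gives $P((n-\mu)/\sigma)$. By \eqref{arc}, the arc around $\alpha\in\Omega$ gives $c_\alpha t^{\nu_\alpha}e^{-in\alpha}$ times
\[
\frac1{\sqrt{2\pi}}\int(1-ivx/\sigma)^{\nu_\alpha}\Phi(v)e^{-iv(n-\mu)/\sigma}\big(1+O(x^{-2/3})\big)\,dv,
\]
and this factor tends to one by (i). The rest of the circle gives $O(\sigma t^K)$. Since $\sigma$ is bounded by a fixed power of $x$ and $K$ is arbitrary, (ii) follows.
\end{proof}

Taking $t=t_n$, we see in particular that $p_A(n)\sim e^{nt}F(e^{-t})/(\sqrt{2\pi}\,\sigma)$ under either hypothesis.

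\section{Log-Concavity and Jensen Polynomials}

We now apply Theorem \ref{llt} to the zeros of $J^{d,n}$, and then construct sets which show that the constant in (G$_d$) cannot be reduced.

\begin{theo}\label{jensen}
Let $d\ge2$, and assume {\rm(G)} or {\rm(G$_d$)}.
\begin{itemize}
\item[(i)] If $\nu=\infty$, or if $t^\nu\sigma^d\to0$, then $J^{d,n}$ has $d$ distinct real zeros for all large $n$. This applies when $A$ is a set with $\nu>3d/2$, and when $A$ is a set of density zero with $\nu\ge3d/2$.
\item[(ii)] If $\nu\le d$, then $J^{d,n}$ has a nonreal zero for infinitely many $n$.
\end{itemize}
In particular, under {\rm(G)} the Jensen polynomials of every degree are eventually real-rooted if and only if $\nu=\infty$.
\end{theo}

Suppose that $Q_{n+j}=Cp_A(n+j)e^{-jt}$ for $0\le j\le d$, with $C>0$. Then
\begin{equation}\label{H}
H(Z):=\sum_{k=0}^d\binom dk\Delta^kQ_n\,Z^{d-k}=C(Z-1)^dJ^{d,n}\Big(\frac{e^{-t}}{Z-1}\Big),
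\end{equation}
because both sides equal $\sum_j\binom djQ_{n+j}(Z-1)^{d-j}$. The following lemma says that a ripple of height $\varrho$ and frequency $\eta$ creates nonreal zeros once it dominates the $d$-th difference.

\begin{lemm}\label{fail}
Suppose that along a sequence of values of $n$ there are positive numbers $s,\eta,\varrho$ such that $\varrho\to0$, $\varrho(s\eta)^d\to\infty$, $Q_n\to1$, and
\[
|\Delta^jQ_n|\ll s^{-j}+\varrho\eta^j\quad(j=1,2),\qquad
\liminf\frac{\Delta^dQ_n}{\varrho\eta^d}>0 .
\]
Then $J^{d,n}$ has a nonreal zero for all large $n$ in this sequence.
\end{lemm}

\begin{proof}
The sum of the squares of the zeros of $H$ is
\[
\Sigma=d^2\Big(\frac{\Delta Q_n}{Q_n}\Big)^2-d(d-1)\frac{\Delta^2Q_n}{Q_n}.
\]
If $d=2$, the first term is $o(\varrho\eta^2)$, and so $\Sigma<0$. If $d\ge3$ and all the zeros are real, then their product has absolute value
\[
\frac{|\Delta^dQ_n|}{Q_n}\le\Sigma^{d/2}\ll s^{-d}+\varrho^{d/2}\eta^d=o(\varrho\eta^d),
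\]
contrary to the hypothesis. So $H$ has a nonreal zero, and by \eqref{H} so does $J^{d,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jensen}]
Take $t=t_n$. By Theorem \ref{llt} and the mean value theorem for finite differences,
\begin{equation}\label{dQ}
\Delta^kQ_n=\sigma^{-k}\big(g^{(k)}(0)+o(1)\big)+\Delta^kE_n\qquad(0\le k\le d).
\end{equation}
In case (i) we have $\sigma^d\Delta^kE_n\to0$. Hence $\sigma^dH(Z/\sigma)$ converges coefficientwise to
\[
\sum_{k=0}^d\binom dkg^{(k)}(0)Z^{d-k},
\]
the monic Hermite polynomial for the weight $g$, which has $d$ simple real zeros. So for large $n$ the real polynomial $H$ has $d$ simple real zeros close to $0$, and \eqref{H} gives the assertion. The two special cases follow from Lemma \ref{moments}.

In case (ii) we have $t^\nu\sigma^d\ge(\sigma t)^d\to\infty$. Let $n$ run through a residue class on which $\Delta^d\Pi(n)>0$. By \eqref{dQ}, Lemma \ref{fail} applies with $s=\sigma$, $\eta=1$ and $\varrho=t^\nu$.
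\end{proof}

\begin{coro}\label{logc}
Let $A$ be a set satisfying $\delta(A)>4/(81\pi^2)$ or {\rm(G)}.
\begin{itemize}
\item[(i)] If $\nu\ge4$, then $p_A(n)$ is eventually strictly log-concave.
\item[(ii)] If $\nu\le2$, then $p_A(n)$ is not eventually log-concave.
\item[(iii)] If $\nu=3$, put $\Gamma=\max_n\Delta^2\Pi(n)\cdot\limsup_{t\to0}t^3\sigma^2$. Then $p_A(n)$ is eventually strictly log-concave if $\Gamma<1$, and is not eventually log-concave if $\Gamma>1$. If $A$ has density zero, then $\Gamma=0$.
\end{itemize}
\end{coro}

\begin{proof}
Parts (i) and (ii) are the case $d=2$ of Theorem \ref{jensen}. For (iii), take logarithms in Theorem \ref{llt}(ii). With $t=t_n$ this gives
\[
\Delta^2\log p_A(n)=-\frac{1+o(1)}{\sigma^2}+t^3\big(\Delta^2\Pi(n)+o(1)\big).
\]
The derivative of $\log(t^3\sigma^2)$ with respect to $\mu$ has absolute value at most $3/(t\sigma^2)+\kappa_3/\sigma^4=o(1)$. So $t^3\sigma^2$ has the same upper limit along $t_n$ in every residue class of $n$, and the criterion follows. The last statement follows from Lemma \ref{moments}.
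\end{proof}

For example, let $A$ consist of $1$, $3$, $5$ and the even positive integers. Then $\nu=3$, $\Pi(n)=\frac{15}8(-1)^n$ and $t^3\sigma^2\to\pi^2/6$. Thus $\Gamma=5\pi^2/4>1$, and the number four in part (i) cannot be lowered. For sets of density zero the corollary gives the condition $\nu\ge3$, which is the Bateman--Erd\H{o}s condition for eventual strict convexity.

\begin{theo}\label{sharp}
Let $d\ge2$ and $0<c<2d/(81\pi^2)$. There is a set $A$ with $\nu=\infty$ and $\delta(A)=c$ such that $J^{d,n}$ has a nonreal zero for infinitely many $n$.
\end{theo}

\begin{proof}
Put $\gamma=9\pi^2c/2$, so that $\gamma<d/9$. Choose $\epsilon>0$ with $\gamma<d(1/9-\epsilon)$. Let $B$ be a set of primes with $B(y)\sim c\log^3y$. Choose integers $N_i$ with $N_1$ large and $N_{i+1}\ge e^{N_i}$, and put
\[
M_i=\lfloor N_i^{8/9-2\epsilon}\rfloor,\qquad I_i=[N_i-M_i,N_i+M_i]\cap\mathbb Z,\qquad A=B\cup\bigcup_{i\ge1}I_i .
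\]
Clearly $\nu=\infty$ and $\delta(A)=c$. We let $i\to\infty$, drop the subscript $i$, and set
\[
t=\frac{2\log N}{3N},\qquad\eta=\frac{2\pi}N,\qquad b=(2M+1)e^{-Nt}\asymp N^{2/9-2\epsilon},\qquad s=N\sqrt b .
\]

A tilde will indicate quantities attached to $\tilde A=A\setminus I$. We have $\tilde A(y)\sim c\log^3y$ uniformly for $\sqrt x\le y\le x^2$. Since $h_2(0+)=1$, formula \eqref{cum} yields $\tilde\sigma^2\sim cx^2\log^3x$ and $\tilde\kappa_4\ll x^4\log^3x$. As $\eta x=3\pi/\log N$, we obtain
\[
\tilde W(\eta)=\tfrac12\tilde\sigma^2\eta^2+O(\tilde\kappa_4\eta^4)\sim\gamma\log N .
\]
Consequently
\begin{equation}\label{rho}
\varrho:=|\tilde\varphi(\eta)|=N^{-\gamma+o(1)},\qquad\varrho(s\eta)^d=N^{d(1/9-\epsilon)-\gamma+o(1)}\to\infty .
\end{equation}
The proof of Lemma \ref{lower}(c), applied to $\tilde A$, also gives
\begin{equation}\label{high}
|\tilde\varphi(\theta)|\le N^{-2\gamma}\qquad(3\eta/2\le|\theta|\le t).
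\end{equation}

Now consider the cluster $I$. For $z=e^{-t+i\theta}$ with $|\theta|\le t$, its symmetry about $N$ gives
\[
\sum_{a\in I}z^a=be^{iN\theta}\big(1+O(M^2t^2)\big).
\]
Both $bM^2t^2$ and $\sum_{a\in I}e^{-2at}$ tend to zero. So by \eqref{logphi}, uniformly for $|\theta|\le t$,
\begin{equation}\label{fact}
\varphi(\theta)=(1+o(1))\,\tilde\varphi(\theta)\exp\big(b(e^{iN\theta}-1)\big).
\end{equation}

In this proof we normalize by $Q_n=\sqrt{2\pi}\,s\,\mathbb P(X=n)$. For $0\le j\le d$ and $|n-\tilde\mu-bN|\le N$ we estimate
\[
\Delta^jQ_n=\frac s{\sqrt{2\pi}}\int_{-\pi}^\pi(e^{-i\theta}-1)^j\varphi(\theta)e^{-in\theta}\,d\theta .
\]
By Lemmas \ref{lower}(b) and \ref{outer}, the range $|\theta|\ge t$ contributes $O(N^{-K})$ for every $K$. By \eqref{fact}, so do the points $|\theta|\le t$ at distance more than $(\log N)/s$ from $\eta\mathbb Z$. There remain $O(\log N)$ intervals on which $\theta=k\eta+v/s$ with $|v|\le\log N$. On these,
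\[
\exp\big(b(e^{iN\theta}-1)\big)=(1+o(1))\,e^{ibNv/s}e^{-v^2/2}.
\]
By \eqref{high}, the intervals with $|k|\ge2$ contribute $o(\varrho\eta^j)$ in total. For $|k|\le1$ we use the bound $|(\log\tilde\varphi)'(\theta)-i\tilde\mu|\le\tilde\sigma^2|\theta|\le N^{1+o(1)}$, which follows from \eqref{logphi}. It gives
\[
\tilde\varphi(\theta)=(1+o(1))\,\tilde\varphi(k\eta)e^{i\tilde\mu v/s}.
\]
Moreover $e^{i(\tilde\mu+bN-n)v/s}=1+o(1)$. Integrating over $v$, we find that $Q_n\to1$ and that for $1\le j\le d$,
\[
\Delta^jQ_n=O(s^{-j})+2\operatorname{Re}\big((-i\eta)^j\tilde\varphi(\eta)e^{-in\eta}\big)+o(\varrho\eta^j).
\]
As $n$ varies in the permitted range, $e^{-in\eta}$ runs through all $N$-th roots of unity. In view of \eqref{rho}, we can therefore choose $n$ with $\Delta^dQ_n\sim2\varrho\eta^d$. These values of $n$ tend to infinity, and Lemma \ref{fail} applies.
\end{proof}

\section{Log-monotonicity of Higher Order}

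Throughout this section $\nu=\infty$, and in formulas involving $p_A(n)$ the cumulants are evaluated at $t=t_n$. We first show that order two needs no regularity.

\begin{theo}\label{two}
Assume {\rm(G)} and $\nu=\infty$. Then
\begin{equation}\label{d23}
\Delta^2\log p_A(n)\sim-\frac1{\sigma^2},\qquad\Delta^3\log p_A(n)\sim\frac{\kappa_3}{\sigma^6}.
\end{equation}
Hence $1/p_A(n)$ is eventually log-monotonic of order two. Moreover, $\sqrt[n]{p_A(n)}$ is eventually strictly decreasing and strictly log-convex.
\end{theo}

\begin{proof}
Theorem \ref{llt} holds for every $d$. It shows that for $j\ge2$ and every $K$,
\begin{equation}\label{dlog}
\Delta^j\log p_A(n)=\sigma^{-j}\Big((\log P)^{(j)}(0)+O(1/\sigma)\Big)+O(t^K).
\end{equation}
The case $j=2$ is the first formula in \eqref{d23}.

By \eqref{logphi} we may write $\Phi=|\Phi|e^{-i\Theta}$, where $|\Phi|$ is even, $\Theta$ is odd, and
\[
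|\Theta(v)|\le\lambda_3|v|^3/6,\qquad\Theta(v)=\lambda_3v^3/6+O(\lambda_5|v|^5).
\]
Lemma \ref{moments} and \eqref{lyap} give $\lambda_5=o(\lambda_3)$. Thus $\lambda_3^{-1}\sin\Theta(v)$ tends to $v^3/6$ and is bounded by $|v|^3/6$ in absolute value. By Theorem \ref{llt}(i) with $d=6$,
\begin{align*}
P'(0)&=-\frac1{\sqrt{2\pi}}\int v|\Phi|\sin\Theta\,dv\sim-\frac{\lambda_3}2,\\
P'''(0)&=\frac1{\sqrt{2\pi}}\int v^3|\Phi|\sin\Theta\,dv\sim\frac{5\lambda_3}2 .
\end{align*}
Since $P(0)\to1$ and $P''(0)\to-1$, it follows that at $y=0$,
\[
(\log P)'''=\frac{P'''}P-\frac{3P'P''}{P^2}+2\Big(\frac{P'}P\Big)^3\sim\lambda_3 .
\]
By Lemma \ref{moments} we have $\lambda_3\gg x/\sigma$, so the errors in \eqref{dlog} are negligible. This proves \eqref{d23}.

The last step is the link between ratios and roots found in \cite[Section 3]{cgw}, for which we give a short proof. Put $\psi_n=\log p_A(n)$ and $G_n=n(n+1)(n+2)\Delta^2(\psi_n/n)$. Direct expansion gives
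\[
\Delta G_n=(n+1)(n+2)\Delta^3\psi_n,
\]
so $G_n$ is eventually increasing. The sequence $\psi_n/n$ is eventually positive and tends to zero, so it cannot be eventually concave. Hence $G_n>0$ for all large $n$. Finally, a strictly convex sequence that tends to zero is strictly decreasing.
\end{proof}

Beyond order two, the signs depend on the distribution of the parts.

\begin{theo}\label{all}
Assume that $\nu=\infty$ and that $A(ux)/A(x)\to u^\beta$ as $x\to\infty$ for every $u>0$, where $\beta>0$. Put $\rho=(\beta+2)/(\beta+1)$. Then for every $k\ge2$,
\[
(-1)^{k-1}\Delta^k\log p_A(n)\sim\frac1{n^{k-2}\sigma^2}\prod_{i=0}^{k-3}(\rho+i).
\]
In particular, $1/p_A(n)$ is almost infinitely log-monotonic.
\end{theo}

\begin{theo}\label{three}
There is a set $A$ of positive lower density, with $\nu=\infty$, such that $\Delta^4\log p_A(n)>0$ for infinitely many $n$. Thus $1/p_A(n)$ is not eventually log-monotonic of order three.
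\end{theo}

Both theorems are deduced from one lemma. Let $t(s)$ be the solution of $\mu=s$ for real $s>0$, and regard the cumulants as functions of $s$. Since $d\kappa_j/dt=-\kappa_{j+1}$, we have
\begin{equation}\label{tder}
t'=-\frac1{\kappa_2},\qquad t''=\frac{\kappa_3}{\kappa_2^3},\qquad t'''=\frac{\kappa_2\kappa_4-3\kappa_3^2}{\kappa_2^5}.
\end{equation}
Put $\mathcal D=s\,d/ds$ and
\[
r_j=\mathcal D\log\kappa_j=\frac{\kappa_1\kappa_{j+1}}{\kappa_2\kappa_j}.
\]
Then
\begin{equation}\label{rder}
\mathcal Dr_j=r_j(r_1+r_{j+1}-r_2-r_j).
\end{equation}

\begin{lemm}\label{leg}
Assume that $\nu=\infty$, that $A(2x)\ll A(x)$, and that $A(x)\gg x^\epsilon$ for some $\epsilon>0$. Then for every $k\ge2$,
\[
\Delta^k\log p_A(n)=t^{(k-1)}(n)+O(n^{-k}).
\]
\end{lemm}

\begin{proof}
Condition (G) holds, and \eqref{cum} gives $\kappa_j\asymp x^jA(x)$. Hence each $r_j$ is bounded and $\lambda_j\ll x^{-\epsilon(j-2)/2}$ for $j\ge3$. By Lemma \ref{lower}(a) and (b), the range $|v|>\log x$ contributes $O(t^K)$ to $P(0)$, for every $K$. For $|v|\le\log x$, formula \eqref{logphi} gives
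\[
\Phi(v)=g(v)\exp\Big(\sum_{j=3}^m\frac{\lambda_j(iv)^j}{j!}+O(\lambda_{m+1}|v|^{m+1})\Big).
\]
We expand the exponential and integrate. Since $n$ is bounded by a power of $x$, for $m$ large enough Theorem \ref{llt}(ii) gives
\[
Q_n=1+R(\lambda_3,\ldots,\lambda_m)+O(n^{-k}),
\]
where $R$ is a fixed real polynomial without constant term. Therefore
\[
\log p_A(n)=\big(\log F(e^{-t})+nt\big)-\log(\sqrt{2\pi}\,\sigma)+\log(1+R)+O(n^{-k}).
\]
By \eqref{rder}, all the functions $\mathcal D^ir_j$ are bounded. It follows that $\log\sigma$ and $\log(1+R)$ have $k$-th derivatives $O(s^{-k})$, and that $t^{(k)}(s)\ll s^{1-k}/\kappa_2\ll s^{-k}$. The derivative of $\log F(e^{-t(s)})+st(s)$ is $t(s)$. Taking $k$-th differences completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The hypotheses of Lemma \ref{leg} are satisfied. By partial summation and dominated convergence,
\[
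\frac{\kappa_j}{x^jA(x)}=-\int_0^\infty h_j'(u)\frac{A(ux)}{A(x)}\,du\to\beta\,\Gamma(\beta+j)\zeta(\beta+1).
\]
Hence $r_j\to(\beta+j)/(\beta+1)$, and in particular $r_2\to\rho$. The last factor in \eqref{rder} then tends to zero for every $j$, and by induction $\mathcal D^ir_j\to0$ for all $i\ge1$. Differentiating $t'=-1/\kappa_2$ repeatedly, we get
\[
(-1)^{k-1}t^{(k-1)}(s)\sim\frac1{s^{k-2}\kappa_2}\prod_{i=0}^{k-3}(\rho+i).
\]
This quantity has order $A(x)s^{-k}$, so it dominates the error in Lemma \ref{leg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $u$ be a large constant and $q=\lceil e^u/u^3\rceil$. Let $A$ consist of the positive multiples of $q$ together with all integers in the intervals $[i!,\,2\cdot i!]$, $i\ge1$. Then $\nu=\infty$ and $A(x)\asymp x$, so Lemma \ref{leg} applies. If $i\to\infty$ and $t\cdot i!\to u$, then \eqref{cum} is a Riemann sum, and
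\[
q\,t^{j+1}\kappa_j\to m_j:=j!\,\zeta(2)+(q-1)\int_u^{2u}h_j(y)\,dy .
\]
As $u\to\infty$ the last term is asymptotic to $u^{j-3}$. So $m_2$ and $m_3$ tend to positive constants, while $m_4\to\infty$. Fix $u$ with $m_2m_4>3m_3^2$, and let $n$ be the integer part of the value of $\mu$ at $t=u/i!$. Then $t_n\cdot i!\to u$. By \eqref{tder}, $t'''(n)$ is positive and of order $x^{-7}$, whereas $n^{-4}\asymp x^{-8}$. Lemma \ref{leg} gives $\Delta^4\log p_A(n)>0$ for all large $i$.
\end{proof}

Theorem \ref{all} applies to partitions into primes, into perfect $k$-th powers, and into the elements of any set with $\nu=\infty$ that has a positive natural density. It also applies to plane partitions, for which $a$ occurs with multiplicity $a$. For the Fibonacci numbers, where $A(x)\asymp\log x$, Theorems \ref{jensen} and \ref{two} apply but Theorem \ref{all} does not.

We end with a conjecture that would cover this case: if $A$ is infinite, $\nu=\infty$ and $A(x)$ is slowly varying, then $1/p_A(n)$ is almost infinitely log-monotonic.

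\begin{thebibliography}{99}

\bibitem{bbr} K. Banerjee, K. Bringmann and L. Rolen, The Jensen--P\'olya program and inequalities for arithmetic sequences, arXiv:2609.14295.

\bibitem{be} P.T. Bateman and P. Erd\H{o}s, Monotonicity of partition functions, Mathematika 3 (1956), 1--14.

\bibitem{bfh} K. Bringmann, J. Franke and B. Heim, Asymptotics of commuting $\ell$-tuples in symmetric groups and log-concavity, Res. Number Theory 10 (2024).

\bibitem{cgw} W.Y.C. Chen, J.J.F. Guo and L.X.W. Wang, Infinitely log-monotonic combinatorial sequences, Adv. Appl. Math. 52 (2014), 99--120.

\bibitem{cjw} W.Y.C. Chen, D.X.Q. Jia and L.X.W. Wang, Higher order Tur\'an inequalities for the partition function, Trans. Amer. Math. Soc. 372 (2019), 2143--2165.

\bibitem{cwx} W.Y.C. Chen, L.X.W. Wang and G.Y.B. Xie, Finite differences of the logarithm of the partition function, Math. Comp. 85 (2016), 825--847.

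\bibitem{cz} W.Y.C. Chen and K.Y. Zheng, The log-behavior of $\sqrt[n]{p(n)}$ and $\sqrt[n]{p(n)/n}$, Ramanujan J. 44 (2017), 281--299.

\bibitem{dp} S. DeSalvo and I. Pak, Log-concavity of the partition function, Ramanujan J. 38 (2015), 61--73.

\bibitem{ess} C.G. Esseen, On the Kolmogorov--Rogozin inequality for the concentration function, Z. Wahrsch. Verw. Gebiete 5 (1966), 210--216.

\bibitem{fri} B. Fristedt, The structure of random partitions of large integers, Trans. Amer. Math. Soc. 337 (1993), 703--735.

\bibitem{gaj} K. Gajdzica, Log-concavity of the restricted partition function $p_{\mathcal A}(n,k)$ and beyond, preprint, 2022.

\bibitem{gorz} M. Griffin, K. Ono, L. Rolen and D. Zagier, Jensen polynomials for the Riemann zeta function and other sequences, Proc. Natl. Acad. Sci. USA 116 (2019), 11103--11110.

\bibitem{hz} Q.-H. Hou and Z.-R. Zhang, Asymptotic $r$-log-convexity and P-recursive sequences, arXiv:1609.07840.

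\bibitem{nic} J.-L. Nicolas, Sur les entiers $N$ pour lesquels il y a beaucoup de groupes ab\'eliens d'ordre $N$, Ann. Inst. Fourier 28 (1978), 1--16.

\bibitem{or} A.M. Odlyzko and L.B. Richmond, On the unimodality of high convolutions of discrete distributions, Ann. Probab. 13 (1985), 299--306.

\bibitem{opr} K. Ono, S. Pujahari and L. Rolen, Tur\'an inequalities for the plane partition function, Adv. Math. 409 (2022), 108692.

\bibitem{ric} L.B. Richmond, Asymptotic relations for partitions, J. Number Theory 7 (1975), 389--405.

\bibitem{rs} K.F. Roth and G. Szekeres, Some asymptotic formulae in the theory of partitions, Quart. J. Math. Oxford Ser. (2) 5 (1954), 241--259.

\bibitem{sun} Z.-W. Sun, Conjectures involving arithmetical sequences, in: Number Theory: Arithmetic in Shangri-La, World Scientific, Singapore, 2013, 244--258.

\end{thebibliography}

\end{document}
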